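\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rc}{\check R}
\newcommand{\pl}{p_{\rm l}}
\newcommand{\pr}{p_{\rm r}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Mean and fluctuations of the current across a percolation strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the paths that join the two sides of a strip in the completely packed O($n=1$) loop model. De Gier, Nienhuis and Ponsaing expressed the mean current carried by these paths in terms of symplectic characters, under an unproved factorisation assumption. We prove their formula for every width without that assumption. We then give each crossing path an arbitrary weight $\beta>0$, and prove that the generating function of the current on a wide strip converges to the universal function predicted by Cardy, for any anisotropy and any nonzero boundary couplings. For a range of couplings that includes the uniform model, every cumulant converges. The proofs use a cubic functional relation for the transfer matrix and need no hypothesis on the zeros of its eigenvalues.
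\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The cluster boundaries of critical bond percolation on the square lattice form the completely packed O($n=1$) loop model. On a strip with open sides, some of these paths run from one side to the other. If each of them carries one unit of current, the result is the spin current at the spin quantum Hall transition in the network model of Gruzberg, Ludwig and Read \cite{GLR}. Cardy \cite{Cardy00} predicted that the mean number of crossing paths per unit length, multiplied by the width, tends to $\sqrt3/2$. Coulomb gas arguments also predict the whole generating function of this number \cite{Cardy02,DJS}.

On a strip of finite width, de Gier, Nienhuis and Ponsaing \cite{GNP} found a closed expression for the mean current through each edge. Their derivation interpolates in the inhomogeneities, using the polynomial groundstate of \cite{GPS,Cantini}. It assumes that a numerator which is bilinear in the groundstate is divisible by the groundstate normalisation. Gorin and Panova \cite{GP} computed the large-width asymptotics of the resulting expression. Feh\'er and Nienhuis \cite{FN} treated the dilute model, again under a technical assumption. For a different observable, on a strip with reflecting sides, an interpolation argument of this kind was recently completed by Zhou \cite{Zhou}.

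In this paper we remove the assumption of \cite{GNP}, and then go from the mean of the current to its fluctuations. We give each crossing path a weight $\beta$ and work with the leading eigenvalue of the transfer matrix. The mean current is the derivative of this eigenvalue at $\beta=1$. It is linear in the groundstate, which explains the factorisation observed in \cite{GNP}, and it is determined by a small linear system. For general $\beta$ we obtain the term of order $1/L$ in the eigenvalue, where $L$ is the width.

Several ingredients come from earlier work. Densities on a cylinder were computed by differentiating an eigenvalue in \cite{Pov}. Our cubic relation is the loop version of a relation of Nepomechie for the open XXZ chain \cite{Nep}. We derive it from inversion identities at the inhomogeneities, of the type used in \cite{CYSW}. The extraction of a $1/L$ term from such relations goes back to the dilogarithm method of Kl\"umper and Pearce \cite{KP}. It was applied to percolation with other boundary conditions in \cite{MKP}, where the patterns of zeros of the eigenvalues are found empirically. Here the information needed about zeros is proved or is replaced by convexity. For the periodic XXZ chain, rigorous finite-size expansions were obtained from the Bethe roots by Kozlowski \cite{Koz}. Finally, a recent preprint \cite{OAI} announces conformal invariance of bond percolation on the square lattice. That result concerns fixed domains as the mesh tends to zero, whereas we first let the length of the strip tend to infinity. We do not use it.

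\section{The loop model on a strip}

Put $\eta=\pi/3$, $q=\e^{2\ii\eta}$ and
\begin{equation}\label{weights}
a(s)=\frac{\sin(\eta-s)}{\sin(\eta+s)},\qquad
p(u,\zeta)=\frac{2\sqrt3\,\sin 2u}{\zeta^2+\zeta^{-2}+2\cos(2u-\eta)} .
\end{equation}
Note that $1-a(s)=a(\eta-s)$. The strip has $L$ columns, and its rows are grouped in pairs. Each square carries one of two tiles. Tile I joins the bottom edge to the right edge and the left edge to the top edge. Tile II joins bottom to left and right to top. In column $j$, the lower square of a double row carries tile I with probability $a(u+\xi_j)$, and the upper square carries tile II with probability $a(u-\xi_j)$.

At each end of a double row there is a boundary plaquette. If it is \emph{closed}, it joins the two adjacent edges to each other. If it is \emph{open}, it attaches both to the boundary. The left and right plaquettes are open with probabilities
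\[
\pl=p(\eta-u,\zeta_1),\qquad \pr=p(u,\zeta_2).
\]
All choices are independent. These are the weights of \cite{GNP}, with $w=\e^{-\ii u}$ and $z_j=\e^{\ii\xi_j}$. We call the parameters \emph{admissible} if $0<u<\eta$, the $\xi_j$ are real with $|\xi_j|<\min(u,\eta-u)$, and $0<\pl,\pr<1$. Real values of $\zeta_1,\zeta_2$ satisfy the last condition for all $u\in(0,\eta)$. The uniform model has $u=\pi/6$, $\xi_j=0$ and $\zeta_1^2=\zeta_2^2=2+\sqrt3$.

\subsection{Currents}

A \emph{crossing path} joins the two boundaries, and we orient it from left to right. The current through an edge is $+1$ if a crossing path traverses it upwards or to the right, $-1$ if one traverses it in the opposite direction, and $0$ otherwise. Let $X^{(k)}_L$ be the mean current through the bottom edge of a double row in column $k$. For $1\le k\le L+1$, let $Y_L^{(k)}$ be the mean current through the $k$th vertical edge of its lower row.

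Let $N_M$ be the number of crossing paths contained in $M$ consecutive double rows. The fluctuations of the total current are described by
\begin{equation}\label{Lambda}
\Lambda_L(\beta)=\lim_{M\to\infty}\bigl(\mathbb E\,\beta^{N_M}\bigr)^{1/M},\qquad \beta>0 .
\end{equation}
The function $\log\Lambda_L$ is nondecreasing and convex in $\log\beta$. Its derivatives in $\log\beta$ at $\beta=1$ are the cumulants of $N_M$ per double row.

\subsection{Main results}

Let $\chi_n$ be the symplectic character
\[
\chi_n(t_1,\dots,t_n)=\frac{\det\bigl(t_i^{\nu_j+n-j+1}-t_i^{-\nu_j-n+j-1}\bigr)}{\det\bigl(t_i^{n-j+1}-t_i^{-n+j-1}\bigr)},\qquad \nu_j=\Bigl\lfloor\frac{n-j}2\Bigr\rfloor .
\]
Writing $z^2$ for the list $z_1^2,\dots,z_L^2$, set
\begin{equation}\label{U}
U_L(z_1,\dots,z_L)=\log\frac{\chi_{L+1}(\zeta_1^2,z^2)\,\chi_{L+1}(\zeta_2^2,z^2)}{\chi_L(z^2)\,\chi_{L+2}(\zeta_1^2,\zeta_2^2,z^2)},\qquad c_L=(-1)^L\,\frac{\ii\sqrt3}{2}.
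\end{equation}

\begin{theorem}\label{thm1}
For all $L\ge1$, all $k$ and all admissible parameters,
\[
X^{(k)}_L=c_L\,z_k\frac{\partial U_L}{\partial z_k},\qquad
Y^{(k)}_L=c_L\,w\frac{\partial}{\partial w}U_{L+2}(z_1,\dots,z_L,w'/q,w)\Big|_{w'=w},
\]
where the right-hand sides are read as rational functions of the parameters.
\end{theorem}

These are the formulas obtained conditionally in \cite{GNP}. For the second theorem let
\begin{equation}\label{psi}
\psi(\beta)=\frac{\pi}{12}-\frac3\pi\arccos^2\Bigl(\frac{\sqrt3}{2}\beta\Bigr),
\end{equation}
where $\arccos^2$ means $-\operatorname{arccosh}^2$ when its argument exceeds $1$.

\begin{theorem}\label{thm2}
Let all $\xi_j=0$. Fix $u\in(0,\pi/3)$ and any $\pl,\pr\in(0,1]$. Then for every $\beta>0$,
\begin{equation}\label{limit}
\lim_{L\to\infty}L\log\Lambda_L(\beta)=\psi(\beta)\sin 3u .
\end{equation}
If $\pl,\pr$ come from real $\zeta_1,\zeta_2$, as in the uniform model, then the functions $L\log\Lambda_L$ extend holomorphically to a fixed complex neighbourhood of $\beta=1$, and \eqref{limit} holds uniformly there.
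\end{theorem}

For real $\zeta_1,\zeta_2$, the $n$th cumulant per double row is therefore $L^{-1}\bigl(\psi_n\sin3u+o(1)\bigr)$, where $\psi_n=(\beta\partial_\beta)^n\psi|_{\beta=1}$. The first two values are
\[
\psi_1=\sqrt3,\qquad \psi_2=4\sqrt3-\frac{18}{\pi}.
\]
By convexity, the statement about the mean holds for all $\pl,\pr\in(0,1]$. At $u=\pi/6$ it gives Cardy's value $\sqrt3/2$ per row.

\subsection{Transfer matrix}

A link pattern records how the $L$ sites on a horizontal line are joined below that line, to each other or to the boundaries. It is written as a string of parentheses, in which an unmatched ``)'' is attached to the left boundary and an unmatched ``('' to the right one. The transfer matrix $T$ adds a double row to a link pattern. Each crossing path that it completes receives weight $\beta$, and every other completed path or loop receives weight $1$.

Let $e_0,\dots,e_L$ be the two-boundary Temperley--Lieb generators. For $0<j<L$, the generator $e_j$ joins sites $j$ and $j+1$, while $e_0$ and $e_L$ attach the first and last site to the adjacent boundary. Put
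\[
\Rc_j(s)=a(s)+(1-a(s))e_j,\qquad K_0(s)=1+p(s,\zeta_1)(e_0-1),\qquad K_L(s)=1+p(s,\zeta_2)(e_L-1).
\]
These satisfy the Yang--Baxter and reflection equations, and $\Rc_j(s)\Rc_j(-s)=K_i(s)K_i(-s)=1$. We use the standard consequences \cite{Skl,GPS}: the matrices $T$ with different $u$ commute, and
\begin{equation}\label{interlace}
\begin{aligned}
T(\xi)\,\Rc_j(\xi_j-\xi_{j+1})&=\Rc_j(\xi_j-\xi_{j+1})\,T(\dots,\xi_{j+1},\xi_j,\dots),\\
T(\xi)\,K_0(-\xi_1)&=K_0(-\xi_1)\,T(-\xi_1,\xi_2,\dots),\\
T(\xi)\,K_L(\xi_L)&=K_L(\xi_L)\,T(\dots,\xi_{L-1},-\xi_L).
\end{aligned}
\end{equation}
They follow from local identities between diagrams in which no crossing path is removed, so they hold for every $\beta$. The link pattern representation with general $\beta$ is described in \cite{Cantini}.

The generators can replace ``)('' by ``()'', a first ``('' by ``)'', and a last ``)'' by ``(''. These moves lead from any pattern to any other. For admissible parameters, the identity and every $e_j$ occur in $T$ with positive weight, so $T$ is primitive for $\beta>0$. The number of crossing paths completed by $M$ double rows differs from $N_M$ by at most $L$. Hence the limit \eqref{Lambda} exists and is the spectral radius of $T$. This last statement also holds when $\pl$ or $\pr$ equals $1$.

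At $\beta=1$ the covector $\langle1|$ with all entries $1$ is fixed by $T$. The stationary vector $|\Psi\rangle$, normalised by $\langle1|\Psi\rangle=1$, is independent of $u$ and rational in the other parameters. The mean number of crossing paths per double row is
\begin{equation}\label{rho}
\rho=\partial_\beta\Lambda_L|_{\beta=1}=\langle1|\,\partial_\beta T\,|\Psi\rangle\big|_{\beta=1}.
\end{equation}

\section{Symmetries}

\subsection{Symmetries of the transfer matrix}

We use the variables
\[
t=w^2/q,\qquad t_j=z_j^2\ \ (1\le j\le L),\qquad t_0=\zeta_1^2,\qquad t_{L+1}=\zeta_2^2,
\]
together with $y=t+t^{-1}=-2\cos(2u-\eta)$ and $y_j=t_j+t_j^{-1}$. From now on we write $T=T(t)$, and
\begin{equation}\label{lk}
\lambda=3\beta^2-2,\qquad \kappa=(\lambda-1)^2(\lambda+2)=27\beta^2(\beta^2-1)^2 .
\end{equation}

\begin{proposition}\label{prop:T}
The transfer matrix has the following properties.
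\begin{enumerate}
\item[(a)] $T(t)\prod_{j=0}^{L+1}(y-y_j)$ is a polynomial in $y$ of degree at most $L+2$.
\item[(b)] $T(\pm q)=T(\pm q^{-1})=1$.
\item[(c)] $T(qt_j)\,T(t_j/q)=1$ for $1\le j\le L$.
\item[(d)] $T(\infty)$ is $\lambda$ times the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The weights of a column or boundary plaquette with label $j$ are Laurent polynomials in $t$ of degree one, divided by $y-y_j$. It remains to show invariance under $t\to1/t$, that is, under $u\to\eta-u$. We use the standard crossing argument. Insert $\Rc(\eta-2u)\Rc(2u-\eta)=1$ on the two horizontal strands next to the right plaquette, and move the first factor to the left end with the Yang--Baxter equation. This exchanges the two rows. They carry tile I with probabilities $a(u+\xi_j)$ and $a(\eta-u+\xi_j)$, so the exchange is the substitution $u\to\eta-u$. A factor $\Rc(s)$ attached to a plaquette multiplies its opening probability by $a(s)$. Since $a(2u-\eta)p(u,\zeta)=p(\eta-u,\zeta)$, both plaquettes undergo the same substitution.

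(b) Define
\[
V(u)=\Rc_1(u-\xi_2)\cdots\Rc_{L-1}(u-\xi_L)\,K_L(u)\,\Rc_{L-1}(u+\xi_L)\cdots\Rc_1(u+\xi_2).
\]
Let $\Rc_*$ act on site $1$ and an auxiliary strand to its left. Then $T$ is obtained from $\Rc_*(u-\xi_1)V(u)\Rc_*(u+\xi_1)$ by closing the auxiliary strand with the left plaquette. For $u=0$ and $u=\pi/2$ we have $K_L=1$, and the remaining factors cancel in pairs. These values of $u$ correspond to $t=\pm q^{-1}$, and (a) gives the other two points.

(c) By \eqref{interlace} it suffices to take $j=1$. Closing $\Rc_*(2u)$ with the left plaquette gives $K_0(u)$, because $(1-a(2u))\,p(\eta-u,\zeta_1)=p(u,\zeta_1)$. Hence $T=V(\xi_1)K_0(\xi_1)$ at $u=\xi_1$, and $T=K_0(-\xi_1)V(-\xi_1)$ at $u=-\xi_1$. The product of these two matrices is $1$, and the two points are $t=1/(qt_1)$ and $t=t_1/q$.

Part (d) is proved in Appendix~\ref{app:inf}.
\end{proof}

\subsection{Symmetries of the currents}

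The next lemma is contained in \cite[Section~3 and Appendix~A]{GNP}, and does not depend on the assumption made there. We include a proof to fix the signs.

\begin{lemma}\label{lem:XY}
For all $k$ we have $Y^{(k)}_L=\frac12\rho(t)$ and $X^{(k)}_L=\frac12\rho(t_k/q)$.
\end{lemma}

\begin{proof}
Condition on the link patterns below and above a double row. Their laws are $\Psi(\xi)$ and, by reflection in a horizontal line, $\Psi(-\xi)$. Each mean current is then a finite sum, rational in all parameters, in which $u$ enters only through that double row.

By \eqref{interlace} and uniqueness of the stationary vector, the operators $\Rc_j,K_0,K_L$ carry these two laws to the laws with permuted or negated $\xi_j$. The identities \eqref{interlace} are local, so they remain valid in the presence of a marked edge outside the region where they are applied. Thus $Y^{(k)}_L$ is invariant under signed permutations of $\xi_1,\dots,\xi_{k-1}$, and under those of $\xi_k,\dots,\xi_L$. In particular it is invariant under $\xi\to-\xi$. By reflection, it therefore equals the mean current through the $k$th vertical edge of the upper row. The total current through the $k$th vertical line in $M$ double rows differs from $N_M$ by at most $2L$. Hence $2Y^{(k)}_L=\rho$.

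The mean $X_L^{(k)}$ does not depend on $u$. At $u=-\xi_k$, that is $t=t_k/q$, the lower square in column $k$ carries tile I. Its bottom and right edges then carry the same current, so $X_L^{(k)}=Y_L^{(k+1)}$ at this point.
\end{proof}

\section{Functional relation}

Put $\Theta=t^3+t^{-3}$ and $\Theta_j=t_j^3+t_j^{-3}$.

\begin{proposition}\label{prop:cubic}
For all $L$ and $\beta$,
\begin{equation}\label{cubic}
T(t)T(qt)T(q^2t)-T(t)-T(qt)-T(q^2t)+2=\frac{\kappa\,(\Theta^2-4)}{(\Theta-\Theta_0)(\Theta-\Theta_{L+1})}.
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may take the $t_j$ generic. The left-hand side is invariant under $t\to qt$ and $t\to1/t$. It is therefore a rational function of $\Theta$, with at most simple poles at the $\Theta_j$. At $t=t_j$ only $T(t)$ is singular, and it is multiplied by $T(qt)T(q^2t)-1$. For $1\le j\le L$ this factor vanishes by Proposition~\ref{prop:T}(c), so only the poles at $\Theta_0$ and $\Theta_{L+1}$ remain. By (b), the left-hand side vanishes at $t=\pm1$, where $\Theta=\pm2$. By (d), it tends to $\lambda^3-3\lambda+2=\kappa$ at infinity. These properties determine it.
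\end{proof}

The commuting matrices $T(t)$ can be triangularised simultaneously. We call the $2^L$ diagonal entries $\Lambda(t)$ their \emph{joint eigenvalues}. Each of them satisfies Propositions~\ref{prop:T} and \ref{prop:cubic}.

For a function $G$ of a complex variable $x$, we write
\[
G^\pm(x)=G(x\pm\ii\pi/2),\qquad S=\{x:|\Im x|\le\pi/2\}.
\]
Under the substitution $t=-\e^{2x/3}$, the shifts $x\to x\pm\ii\pi$ become $t\to q^{\pm1}t$.

\section{Solution for the mean current}

\subsection{A linear system}

Differentiate Proposition~\ref{prop:T} at $\beta=1$ and use \eqref{rho}. This shows that $\rho(t)\prod_{j=0}^{L+1}(y-y_j)$ is a polynomial in $y$ of degree at most $L+2$, and that
\begin{equation}\label{linear}
\rho(\infty)=6,\qquad \rho(\pm q)=0,\qquad \rho(qt_j)+\rho(t_j/q)=0\quad(1\le j\le L).
\end{equation}
These are $L+3$ linear equations for $L+3$ coefficients.

\begin{lemma}\label{lem:unique}
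For generic real $\zeta_1,\zeta_2$ and generic $\xi_j\in(-\pi/6,\pi/6)$, the system \eqref{linear} has only one solution.
\end{lemma}

\begin{proof}
Let $f$ solve the homogeneous system. The system is real, so we may assume that $f$ has real coefficients as a function of $y$. The sum
\[
f(t)f(qt)+f(qt)f(q^2t)+f(q^2t)f(t)
\]
is a rational function of $\Theta$. As in the proof of Proposition~\ref{prop:cubic}, it has at most simple poles at $\Theta_0,\Theta_{L+1}$ and no other poles. It vanishes at $\Theta=\pm2$ and at infinity, so it is zero.

Put $G(x)=f(-\e^{2x/3})$ and $H=G^++G^-$. The identity just proved reads $H^+H^-=G^2$. Since $|\arg t_j|<\pi/3$, the function $G$ is bounded and holomorphic for $|\Im x|\le\pi$. On the real line we have $|H^\pm|=|G|$ and $\Re G^\pm=H/2$. Two applications of the maximum principle in $S$ give
\[
\sup_\RR|G|\le\sup_S|\Re G|\le\tfrac12\sup_\RR|H|\le\tfrac12\sup_\RR|G| .
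\]
Hence $G=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

We use the known recursion for the characters \cite[Section~4.2]{GNP}. For a list $Z$ of $n$ variables it reads
\begin{equation}\label{chirec}
\chi_{n+2}(Z,qt,q^2t)=\chi_n(Z)\prod_{s\in Z}(s+s^{-1}-y).
\end{equation}
Let $\mathcal U(t',t'')$ be $U_{L+2}$, viewed as a function of the squares of its last two arguments. Define
\[
D(t)=t'\partial_{t'}\,\mathcal U(t',t'')\big|_{(t',t'')=(qt,\,q^2t)} .
\]
The claimed value of $Y_L^{(k)}$ is $2c_LD(t)$. We check that $4c_LD$ satisfies the conditions on $\rho$.

The products in \eqref{chirec} cancel in the ratio \eqref{U}, so $\mathcal U(qt,q^2t)=U_L$ is independent of $t$. Consequently $D$ is also the value of $-t''\partial_{t''}\mathcal U$ at the same point. The characters are symmetric and invariant under inversion of each argument. It follows that $D(1/t)=D(t)$. It also follows that $D(\pm q^{-1})=0$, since $t'=\pm1$ at these points. By \eqref{chirec}, the poles of $D$ are at most simple and lie at $y=y_0,\dots,y_{L+1}$.

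Applying \eqref{chirec} to the pair $(t_j,qt_j)$ shows that $\mathcal U(t',qt_j)$ is $U_L$ with $t_j$ replaced by $t'$. The same holds for $\mathcal U(q^2t_j,t'')$, with $t''$ in place of $t'$. Therefore
\begin{equation}\label{DX}
D(t_j/q)=t_j\partial_{t_j}U_L=-D(qt_j).
\end{equation}

It remains to compute $D(\infty)$. By the determinant formula, the part of $\chi_{n+2}(Z,t',t'')$ of highest total degree in $t',t''$ is $\chi_n(Z)$ times
\[
(t't'')^{n/2}\quad(n\text{ even}),\qquad (t't'')^{(n-1)/2}(t'+t'')\quad(n\text{ odd}).
\]
At $(t',t'')=(qt,q^2t)$, the logarithmic derivative $t'\partial_{t'}\log$ of this expression is $n/2$ for even $n$ and $n/2-\ii\sqrt3/2$ for odd $n$. Taking $n=L+1$ twice and subtracting the values for $n=L$ and $n=L+2$ gives $D(\infty)=-(-1)^L\ii\sqrt3$. Thus $4c_LD(\infty)=6$.

Lemma~\ref{lem:unique} now gives $\rho=4c_LD$ on an open set of parameters, and hence as an identity of rational functions. Lemma~\ref{lem:XY} and \eqref{DX} complete the proof.\qed

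\section{Estimates for wide strips}\label{sec:est}

In this section all $\xi_j=0$, and $\zeta_1,\zeta_2\ge1$ are fixed real numbers. Real $\zeta_i$ can be taken in this range without changing the weights. For a joint eigenvalue $\Lambda(t)$ put
\[
F(x)=\Lambda(-\e^{2x/3}),\qquad A=F^+F^--1,\qquad \hat A=A\coth^{2L}(x/2),\qquad B=A^+A^-=\hat A^+\hat A^- .
\]
The parameter $u$ corresponds to $x=3\ii(u-\pi/6)$, where $\cosh x=\sin3u$.

The function $F$ is even and $3\pi\ii$-periodic. It tends to $\lambda$ as $\Re x\to\pm\infty$, and $F(\ii\pi/2)=F(\ii\pi)=1$. Modulo the period, its poles lie on $\Im x=3\pi/2$. There is one of order at most $2L$ at $\Re x=0$, and the boundary plaquettes contribute at most four more, at $\Re x=\pm3\log\zeta_i$.

The function $A$ equals $\Lambda(qt)\Lambda(t/q)-1$ at $t=\e^{2x/3}$. It is rational in $y=2\cosh(2x/3)$, with a numerator of degree at most $2L+4$. For generic $\xi_j$, Proposition~\ref{prop:T}(b,c) shows that the numerator of $T(qt)T(t/q)-1$ is divisible by $(y^2-4)\prod_{j=1}^L(y-y_j)$. Letting $\xi_j\to0$, we see that the numerator of $A$ is divisible by $(y-2)^{L+1}(y+2)$. In particular $\hat A$ is holomorphic on $S$.

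With $\gamma_i=(\zeta_i^6+\zeta_i^{-6})/2\ge1$, the right-hand side of \eqref{cubic} becomes
\[
r(x)=\frac{\kappa\sinh^22x}{d(x)},\qquad d(x)=(\cosh2x+\gamma_1)(\cosh2x+\gamma_2).
\]
On the real line $|r|\le|\kappa|$. The cubic relation gives
\begin{gather}
B=(1-F)^2+rF,\label{B}\\
F(x+3\pi\ii/2)\,A(x)=F^+(x)+F^-(x)-2+r^+(x).\label{atzero}
\end{gather}

\subsection{A neighbourhood of $\beta=1$}

\begin{lemma}\label{lem:disc}
For every $L$, the leading eigenvalue continues holomorphically to the disc $|\beta-1|<1/200$. In this disc $F$ has no zeros in $S$, and $|\log\Lambda_L(\beta)|\le C/L$, where $C$ depends only on $u\in(0,\eta)$.
\end{lemma}

\begin{proof}
In the disc we have $|\kappa|<1/100$. Call a joint eigenvalue \emph{good} if $F$ has no zeros in $S$ and $m=\sup_\RR|A|<1/4$. For a good eigenvalue, the Poisson formula for the strip gives
\begin{equation}\label{poisson}
\log F(x)=\int_\RR\frac{\log(1+A(s))}{2\pi\cosh(x-s)}\,\dd s,\qquad|\Im x|<\pi/2 .
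\end{equation}
For real $x$ the kernel has mass $1/2$, so $|F-1|\le(1-m)^{-1/2}-1\le2m/3$ on $\RR$. Since $\log|\hat A|$ is subharmonic, \eqref{B} gives
\[
m^2\le\sup_\RR|\hat A|^2\le\sup_\RR|B|\le\tfrac49m^2+2|\kappa| .
\]
Hence $m\le\sup_\RR|\hat A|\le2|\kappa|^{1/2}<1/5$.

Goodness is an open condition on $(\beta,\Lambda)$. It is also closed. Indeed, a limit of good eigenvalues has $m\le1/5$. It has no zeros on $\partial S$, because $F^+F^-=1+A$, and none inside $S$, by Hurwitz's theorem. The joint eigenvalues depend continuously on $\beta$ as a multiset, so the number of good ones, counted with multiplicity, is constant on the disc.

At $\beta=1$ we have $\kappa=0$, so a good eigenvalue has $m=0$ and $F\equiv1$. This eigenvalue is simple by the Perron--Frobenius theorem. There is therefore exactly one good eigenvalue throughout the disc. Being simple, it is holomorphic in $\beta$, and it continues the leading eigenvalue. Finally, insert $|A(s)|\le\tanh^{2L}(s/2)$ into \eqref{poisson}, and use $\int_\RR\tanh^{2L}(s/2)\,\dd s/\cosh s\le2/L$.
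\end{proof}

\subsection{The leading eigenvalue for real $\beta$}

From now on $\beta>0$ and $F$ is the leading eigenvalue. It is real-analytic in $\beta$, and it is real for $x$ on the real and imaginary axes. Constants $c,C>0$ and error terms are uniform for $\beta$ in a compact set, and $L$ is large.

Lemma~\ref{lem:disc} and Cauchy's estimate give $0\le\rho\le C/L$ at $u=\pi/6$. By convexity, $\log\Lambda_L\ge\rho\log\beta$, so
\begin{equation}\label{lower}
F(0)\ge\e^{-C/L}.
\end{equation}

On $\RR$ we have $|F^\pm|^2=1+A$ and $|\hat A^\pm|^2=B$. Let $M_F$ and $M_A$ be the suprema of $|F|$ and $|\hat A|$ on $S$. The maximum principle gives $M_F^2\le1+M_A$ and $M_A^2\le(1+M_F)^2+\kappa M_F$. Both suprema are therefore bounded, and on $S$
\begin{equation}\label{apriori}
|F|\le C,\qquad |A(x)|\le C|\tanh(x/2)|^{2L}\le C\exp\Bigl(-\frac{2L\cos\Im x}{\cosh\Re x}\Bigr).
\end{equation}

An even function on $S$ is a function of $v=\cosh x$ on the half-plane $\Re v\ge0$. Let $\Phi$ be $F$, or $\hat A$ with $\beta\ne1$. As a function of $v$, it is bounded, analytic across the imaginary axis, and asymptotic to a constant times a power of $v$ at infinity. Its inner--outer factorisation \cite[Chapter~II]{Garnett} therefore has no singular factor. Since $\Phi$ is real, the factorisation reads
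\begin{equation}\label{factor}
\Phi(v)=\pm\exp\Bigl(\frac1\pi\int_\RR\frac{v\,g(\sigma)}{v^2+\sigma^2}\,\dd\sigma\Bigr)\prod_j\frac{v_j-v}{v_j+v},\qquad g(\sigma)=\log|\Phi(\ii\sigma)| .
\end{equation}
Here the $v_j$ are the finitely many zeros with $\Re v_j>0$. With $\sigma=\sinh s$, we have $g=\frac12\log(1+A(s))$ for $\Phi=F$, and $g=\frac12\log B(s)$ for $\Phi=\hat A$.

\begin{lemma}\label{lem:F}
There is a real number $h=h_L(\beta)=O(1/L)$ such that, for $x\in S$ with $|\cosh x|\le L^{2/3}$,
\begin{equation}\label{Fexp}
\log F(x)=h\cosh x+O\bigl(L^{-5/2}(1+|\cosh x|^3)\bigr).
\end{equation}
Moreover $F\to1$ uniformly on compact subsets of $|\Im x|\le3\pi/4$.
\end{lemma}

\begin{proof}
Apply \eqref{factor} to $F$. The sign is $+$, since $F=1$ at $v=0$. By \eqref{apriori}, the positive part of $g$ satisfies $\int g_+\,\dd\sigma/(1+\sigma^2)\le C/L$. Evaluate \eqref{factor} at $v=1$ and use \eqref{lower}, together with $\log|(v_j+1)/(v_j-1)|\ge2\Re v_j/|v_j+1|^2$. This gives
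\begin{equation}\label{mass}
\int_\RR\frac{|g(\sigma)|}{1+\sigma^2}\,\dd\sigma+\sum_j\frac{\Re v_j}{|v_j+1|^2}\le\frac CL .
\end{equation}

Let $x_j\in S$ be a zero of $F$. If $|\Im x_j|\le\pi/4$, then \eqref{mass} gives $\cosh\Re x_j\ge cL$. Otherwise $A=-1$ at one of the points $x_j\pm\ii\pi/2$ with imaginary part in $[-\pi/4,\pi/4]$, and \eqref{apriori} gives the same bound. Hence $|v_j|\ge cL$ for all $j$.

For odd $n$ we have $|\Re v_j^{-n}|\le n\Re v_j/|v_j|^{n+1}$. The zeros are symmetric under conjugation, so \eqref{mass} shows that the logarithm of the product in \eqref{factor} is
\[
-2v\sum_j\Re v_j^{-1}+O(L^{-3}|v|^3),\qquad |v|\le L^{2/3}.
\]

Split the integral in \eqref{factor} at $|\sigma|=L^{3/4}$. For $|\sigma|\le L^{3/4}$, both $g$ and $g'$ are $O(L^{-10})$, by \eqref{apriori} and Cauchy's estimate. This part is the Cauchy integral $\pi^{-1}\int g(\sigma)\,\dd\sigma/(v-\ii\sigma)$. Subtracting $g(\Im v)$ from $g(\sigma)$ shows that it is $O(L^{-9})$, uniformly up to the imaginary axis. By \eqref{mass}, the remaining part is
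\[
\frac v\pi\int_{|\sigma|>L^{3/4}}\frac{g(\sigma)}{\sigma^2}\,\dd\sigma+O(L^{-5/2}|v|^3).
\]
This proves \eqref{Fexp}, and \eqref{mass} gives $h=O(1/L)$. The last assertion follows from $F(x)=(1+A(x\mp\ii\pi/2))/F(x\mp\ii\pi)$ and \eqref{apriori}.
\end{proof}

\subsection{Zeros of $A$}

Fix $b=2+3\max_i\log\zeta_i$, and let $S_b=S\cap\{\Re x\ge b\}$.

\begin{lemma}\label{lem:gap}
Let $\beta$ lie in a compact set not containing $1$. For large $L$, the function $\hat A$ has no zeros in $S$ with $b-1\le|\Re x|\le\frac23\log L$, and a bounded number of zeros in $S$ with $|\Re x|\le b$.
\end{lemma}

\begin{proof}
By symmetry we may take $0\le\Im x\le\pi/2$. We use
\[
\hat A(x)\hat A(x-\ii\pi)=B(x-\ii\pi/2).
\]
In $\hat A(x-\ii\pi)$, the pole of order $2L$ at $x=0$ is cancelled by $\coth^{2L}((x-\ii\pi)/2)$. At most four poles remain, and they have $|\Re x|\le b-2$.

For $b-1\le|\Re x|\le\frac23\log L$, Lemma~\ref{lem:F} and \eqref{B} give $B=r+o(1)$ on $S$, and $|r|\ge c$ there. This proves the first claim. By the same lemma, the product $d(x)B(x)$ tends to $\kappa\sinh^22x$ uniformly near the rectangle $|\Re x|\le b$, $-\pi/2\le\Im x\le0$. Rouch\'e's theorem then bounds the number of zeros of $B$ in this rectangle, which proves the second claim.
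\end{proof}

\begin{lemma}\label{lem:nozero}
Let $\beta$ lie in a compact subset of $(1,\infty)$. For large $L$, the function $F$ is positive on $\RR$, and $A$ has no zeros in $S_b$.
\end{lemma}

This is proved in Appendix~\ref{app:zeros}. For $\beta<1$ we will not need to count the zeros of $A$.

Call a compact interval $I$ of values of $\beta$ \emph{regular} if $\lambda$ stays in one of the intervals $(-2,-1)$, $(-1,1)$ or $(1,\infty)$. On a regular interval,
\begin{equation}\label{Blower}
c\tanh^2x\le B(x)\le C\qquad(x\in\RR).
\end{equation}
For $\lambda<1$, the lower bound follows from $\kappa<4$ and $B\ge r(4-r)/4$. For $\lambda>1$, it follows from $F>0$, which gives $B\ge\min(1/4,r/2)$.

\begin{lemma}\label{lem:A}
For $\beta$ in a regular interval, $A'/A=2L/\sinh x+O(L^{1/3})$ on the segment $S\cap\{\Re x=b\}$.
\end{lemma}

\begin{proof}
We must bound $\hat A'/\hat A$, and we use \eqref{factor} for $\hat A$. By \eqref{Blower}, $|g|\le C+\bigl|\log|\tanh s|\bigr|$. The image of the segment meets the imaginary $v$-axis only at $\pm\ii\sinh b$. In a fixed complex neighbourhood of $\sigma=\pm\sinh b$, the function $g$ is holomorphic and bounded, because $B=r+o(1)$ near $s=\pm b$. Deforming the contour near these two points shows that the exponential factor has logarithmic derivative $O(1)$ on the whole segment.

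By Lemma~\ref{lem:gap}, a bounded number of zeros have $|\Re x|<b-1$, and each contributes $O(1)$. There are at most $2L+4$ other zeros. They satisfy $|v_j|\ge cL^{2/3}$, so each contributes $O(L^{-2/3})$.
\end{proof}

\section{Solution for wide strips}

We keep the setting of Section~\ref{sec:est} until Section~\ref{sec:boundary}. By \eqref{Fexp},
\begin{equation}\label{hu}
L\log\Lambda_L(\beta)=Lh_L(\beta)\sin3u+o(1),
\end{equation}
so we have to find the limit of $Lh_L$. Write $\lambda=2\cos\theta$, with $0\le\theta<\pi$ for $\lambda\le2$ and $\theta$ imaginary for $\lambda>2$. Then $\psi=\pi/12-3\theta^2/(4\pi)$.

\subsection{A contour identity}

\begin{proposition}\label{prop:contour}
Let $I$ be a regular interval. For large $L$ there is an integer $k$, depending only on $L$ and $I$, such that for all $\beta_1,\beta_2\in I$,
\begin{equation}\label{quant}
\bigl[Lh_L\bigr]_{\beta_1}^{\beta_2}=-\frac3{4\pi}\bigl[(\theta+2\pi k)^2\bigr]_{\beta_1}^{\beta_2}+o(1).
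\end{equation}
If $I\subset(1,\infty)$, then $k=0$.
\end{proposition}

\begin{proof}
Write $\delta=\partial_\beta$, and use a prime for $\partial_x$. Define
\[
W=\frac{\delta F^+\,(F^-)'-(F^+)'\,\delta F^-}{A}.
\]
Let $F_0,F_1,F_2$ be the values of $F$ at $x$, $x+\ii\pi$ and $x-\ii\pi$. The differential of \eqref{cubic} in $(\beta,x)$ is
\[
\dd r=(F_1F_2-1)\,\dd F_0+A^-\dd F_1+A^+\dd F_2 .
\]
Take the exterior product with $\dd F_0$ and divide by $B$. The result is
\begin{equation}\label{jump}
W^--W^+=\frac{\delta F\,r'-F'\,\delta r}{B}=\delta(Pr')-(P\,\delta r)',
\end{equation}
where
\[
P=P(F,r)=\int_1^F\frac{\dd z}{(1-z)^2+rz}.
\]
For real $x\ge b$, the denominator is bounded below along the whole path of integration, by the argument for \eqref{Blower}. Hence $|P|\le C|F-1|$ there.

For $\beta\in I$, the function $A$ has no zeros on $\partial S_b$, by Lemma~\ref{lem:gap} and \eqref{Blower}. Also $A(\infty)=\lambda^2-1\ne0$, so $W$ decays exponentially at infinity. The residue theorem gives
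\begin{equation}\label{residue}
\int_b^\infty(W^--W^+)\,\dd x-\int_{b-\ii\pi/2}^{b+\ii\pi/2}W\,\dd x=2\pi\ii\sum_{S_b}\operatorname{Res}W .
\end{equation}
We integrate each of the three terms from $\beta_1$ to $\beta_2$.

\smallskip
\emph{The horizontal sides.} By \eqref{jump}, the first term is
\[
\delta\int_b^\infty Pr'\,\dd x-P(\lambda,\kappa)\,\delta\kappa+(P\,\delta r)|_{x=b}.
\]
Now $F$ is bounded and tends to $1$ pointwise, and $r'=O(\e^{-2x})$. After integration in $\beta$ we are left with $-\int P(\lambda,\kappa)\,\dd\kappa+o(1)$.

\smallskip
\emph{The vertical side.} Put $\ell=\log F$. Wherever $F^\pm\ne0$,
\begin{equation}\label{Wlog}
W=\pm\bigl(\delta\ell^\pm\,(\log A)'-(\ell^\pm)'\,\delta\log A\bigr)=\pm\bigl(\delta(\ell^\pm A'/A)-(\ell^\pm\,\delta\log A)'\bigr).
\end{equation}
Use the upper sign on the lower half of the segment and the lower sign on the upper half. Then $\ell$ is evaluated only in $S$, and
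\begin{gather*}
\int_{b-\ii\pi/2}^{b+\ii\pi/2}W\,\dd x=\delta J+\bigl(\ell\,\delta\log B-\log(1+A)\,\delta\log A\bigr)\big|_{x=b},\\
J=\int_{b-\ii\pi/2}^{b}\ell^+\frac{A'}A\,\dd x-\int_b^{b+\ii\pi/2}\ell^-\frac{A'}A\,\dd x .
\end{gather*}
Lemma~\ref{lem:F} gives $\ell^\pm=\pm\ii h\sinh x+O(L^{-5/2})$ on these two half-segments. With Lemma~\ref{lem:A} we obtain
\[
J=-2\pi Lh+O(L^{-2/3}).
\]

The two terms at $x=b$ integrate to $o(1)$. For the second, $\log(1+A)\,\delta\log A=-\delta\operatorname{Li}_2(-A)$, and $A(b)\to0$. For the first, put
\[
Q(F,r)=\int_1^F\log z\;\partial_z\log\bigl((1-z)^2+rz\bigr)\,\dd z .
\]
Then $\ell\,\delta\log B=\delta Q+O(|F-1|)\,\delta r$, with $Q=O(|F-1|)$, and $F(b)\to1$.

\smallskip
\emph{The residues.} If $\lambda>1$ there are none, by Lemma~\ref{lem:nozero}. Let $\lambda<1$. The poles of $W$ in $S_b$ are zeros $x_0$ of $A$, and $F^+(x_0)\neq0$ at such a zero. Integrating \eqref{Wlog} over small fixed circles gives
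\[
\sum\operatorname{Res}W=\delta\sum_{x_0}\log F^+(x_0),
\]
where the zeros are counted with multiplicity and move with $\beta$. At a zero we have $F^+F^-=1$, and $F^++F^-=2-r^+$ by \eqref{atzero}. Lemma~\ref{lem:gap} gives $\Re x_0\ge\frac23\log L$, so $r^+(x_0)=\kappa+O(L^{-4/3})$.

Define $\varphi\in(0,\pi)$ by $\kappa=2-2\cos\varphi$. On $I$ it stays away from $0$ and $\pi$. Thus
\[
\log F^+(x_0)=\pm\ii\varphi+O(L^{-4/3}).
\]
No zero enters or leaves $S_b$ as $\beta$ varies in $I$, and by continuity no zero changes its sign. There are at most $2L+4$ zeros. The right-hand side of \eqref{residue} therefore integrates to $-2\pi k_1[\varphi]_{\beta_1}^{\beta_2}+O(L^{-1/3})$, where the integer $k_1$ is the sum of the signs.

\smallskip
Collecting the three terms, with $k_1=0$ if $\lambda>1$, we find
\begin{equation}\label{collect}
2\pi\bigl[Lh\bigr]_{\beta_1}^{\beta_2}=\int_{\beta_1}^{\beta_2}P(\lambda,\kappa)\,\delta\kappa\,\dd\beta-2\pi k_1[\varphi]_{\beta_1}^{\beta_2}+o(1).
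\end{equation}
It remains to evaluate the integral. When $0<\kappa<4$, we have $\cos\varphi=-\cos3\theta$ and
\[
P(\lambda,\kappa)\,\dd\kappa=2\Bigl[\arctan\frac{z-\cos\varphi}{\sin\varphi}\Bigr]_{z=1}^{z=2\cos\theta}\dd\varphi .
\]
The value at $z=1$ is $\varphi/2$, and $(2\cos\theta+\cos3\theta)/\sin3\theta=\cot\theta$. This gives
\[
\begin{array}{c|ccc}
\theta&(0,\pi/3)&(\pi/3,2\pi/3)&(2\pi/3,\pi)\\\hline
\varphi&\pi-3\theta&3\theta-\pi&3\pi-3\theta\\
P(\lambda,\kappa)\,\dd\kappa&-3\theta\,\dd\theta&-3\theta\,\dd\theta&-3(\theta-2\pi)\,\dd\theta
\end{array}
\]
Both $P(\lambda,\kappa)$ and $\theta^2$ are real-analytic for $\lambda>1$, so the first value of $P\,\dd\kappa$ holds for all $\lambda>1$. Since $\dd\varphi=\pm3\,\dd\theta$, equation \eqref{collect} is \eqref{quant}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2} for real $\zeta_1,\zeta_2$}

At $u=\pi/6$, the functions $L\log\Lambda_L$ are nondecreasing, convex in $\log\beta$ and locally bounded, and they vanish at $\beta=1$. Let $f$ be a locally uniform limit along a subsequence. By \eqref{hu} and Proposition~\ref{prop:contour}, the difference $f-\psi$ is constant on $(1,\infty)$. By continuity at $\beta=1$, we get $f=\psi$ on $[1,\infty)$.

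On a regular interval of positive length in $(0,1)$, the integer $k$ in \eqref{quant} is bounded, because the left-hand side is. It is therefore constant along a further subsequence. Comparing overlapping intervals, we see that on each of $(1/\sqrt3,1)$ and $(0,1/\sqrt3)$ there is a single integer $k$ with
\[
\beta f'(\beta)=\frac3\pi\,(\theta+2\pi k)\cot\frac\theta2 .
\]
Here $0<\theta<\pi$, so monotonicity of $f$ forces $k\ge0$. Convexity forbids a downward jump of $\beta f'$ at $\beta=1$. As $k=0$ to the right of $1$, this forces $k\le0$ on $(1/\sqrt3,1)$. The same argument at $\beta=1/\sqrt3$ then gives $k=0$ on $(0,1/\sqrt3)$. Hence $f=\psi$ everywhere.

Every subsequential limit is thus $\psi$, and \eqref{hu} proves \eqref{limit} for all $u$. Uniform convergence in a complex neighbourhood of $\beta=1$ follows from Lemma~\ref{lem:disc} and Vitali's theorem.

\subsection{General boundary probabilities}\label{sec:boundary}

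Fix $u$, and write $N_M(L;\pl,\pr)$ to display the parameters. As $\zeta_1,\zeta_2$ range over $[1,\infty)$, the probabilities $\pl$ and $\pr$ range over $(0,\pl^*]$ and $(0,\pr^*]$, where
\[
\pl^*=1-(1-a(u))^2,\qquad \pr^*=1-a(u)^2 .
\]
We compare any other values with these.

Opening a plaquette cuts one path and attaches both new ends to a boundary. This never decreases $N_M$, so $N_M$ is stochastically increasing in $\pl$ and $\pr$.

Next, consider the two squares of a double row in column $1$. With probability $(1-a(u))^2$ they join their two right edges directly to each other. Replace them by a closed plaquette in that case, and by an open plaquette otherwise. Treat column $L$ in the same way; there the probability of a closed plaquette is $a(u)^2$. The result is the model of width $L-2$ with parameters $\pl^*,\pr^*$. Each crossing path of the original strip contains a crossing path of the new one. In the stochastic order, therefore,
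\[
N_M\bigl(L;\min(\pl,\pl^*),\min(\pr,\pr^*)\bigr)\le N_M(L;\pl,\pr)\le N_M(L-2;\pl^*,\pr^*).
\]
For each $\beta>0$, the value $\Lambda_L(\beta)$ lies between the corresponding values for the two outer models. Both of these satisfy \eqref{limit}, which completes the proof of Theorem~\ref{thm2}.\qed

\section{Conclusion}

The finite-width formulas of \cite{GNP} hold without any assumption, and their proof needs no explicit knowledge of the groundstate. The same identities for the transfer matrix determine the generating function of the current on a wide strip, for every $\beta>0$. The limit does not depend on the boundary probabilities, and the anisotropy enters only through the factor $\sin3u$.

We have not treated the endpoint $\beta=0$, and we give no rate of convergence in \eqref{limit}. Convergence of the cumulants beyond the mean is proved only for $\pl\le\pl^*$ and $\pr\le\pr^*$. At $u=\pi/6$ this is the range $\pl,\pr\le3/4$.

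\appendix

\section{The transfer matrix at infinity}\label{app:inf}

We prove Proposition~\ref{prop:T}(d). Put $\omega=\e^{\ii\pi/3}$. As $t\to\infty$, that is, as $u\to+\ii\infty$,
\[
a\to\bar\omega,\qquad1-a\to\omega,\qquad\pl\to1+\bar\omega,\qquad\pr\to1+\omega .
\]
Thus $T(\infty)$ does not depend on the $\xi_j$. By \eqref{interlace} it commutes with every $e_j$. For $\beta\ne0$, any one link pattern generates the whole space under the $e_j$. It is therefore enough to show that the pattern $))\cdots)$ is an eigenvector with eigenvalue $\lambda$. The case $\beta=0$ then follows by continuity.

Let site $1$ be attached to the left boundary. Sum over the configurations of the first column and the left plaquette. There are three possible connectivities of the top edge and the two right edges of that column.
\begin{itemize}
\item The top edge is joined to the upper right edge, and the lower right edge to the boundary. This happens if the upper tile is II, or if both tiles are I and the plaquette is closed. The weight is $a+a(1-a)(1-\pl)=0$.
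\item All three edges are attached to the boundary. Both tiles are I and the plaquette is open. The weight is $a(1-a)\pl=\pl$.
\item The top edge is attached to the boundary, and the two right edges are joined. The lower tile is II and the upper tile is I. The weight is $(1-a)^2=1-\pl$.
\end{itemize}
So site $1$ stays attached to the left boundary, and the other columns see an ordinary left plaquette. Repeating this removes all the columns. For width zero, two crossing paths appear if both plaquettes are open, and none appear otherwise. The eigenvalue is therefore
\[
1+\pl\pr(\beta^2-1)=1+3(\beta^2-1)=\lambda .
\]

\section{Absence of zeros for $\beta>1$}\label{app:zeros}

We prove Lemma~\ref{lem:nozero} on an interval $[\beta_0,\beta_1]$ with $1<\beta_0<1+1/200$. Every compact subset of $(1,\infty)$ lies in such an interval.

\smallskip
\emph{The value $\beta=\beta_0$.} By Lemma~\ref{lem:disc}, $F$ has no zeros in $S$, so $F>0$ on $\RR$. Also $F(0)>1$, because the leading eigenvalue is strictly increasing in $\beta$. By \eqref{B}, $B>0$ on $\RR$, so $A$ has no zeros on $\partial S$.

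Let $n$ be the number of zeros of $A$, as a function of $y=2\cosh(2x/3)$, in the image of the interior of $S$. The zero at $y=2$ gives $n\ge L+1$. By the argument principle, $\arg A^+(s)$ changes by $\pm\pi n$ as $s$ runs from $0$ to $\infty$. The end values $A^+(0)=F(0)-1$ and $A^+(\infty)=\lambda^2-1$ are positive. Hence $n$ is even, and there are points $0<s_1<\dots<s_n=\infty$ at which $A^+$ is real with sign $(-1)^j$.

For real $s$, the identity $F(s)^2\bigl(1+A(s+3\pi\ii/2)\bigr)=|1+A^+(s)|^2$ and \eqref{B} give
\[
F^2\,A(s+3\pi\ii/2)=2\Re A^++2+(r-2)F .
\]
For $s>0$ we have $0<r<4$, and so
\[
\bigl(2+(r-2)F\bigr)^2=4B-r(4-r)F^2<4|A^+|^2 .
\]
It follows that $A(s_j+3\pi\ii/2)$ also has sign $(-1)^j$. This gives $n-1$ zeros of $A$ with $y<-2$, and there is one more at $y=-2$. The numerator of $A$ has degree at most $2L+4$, so $n\le L+2$.

If $n=L+1$, the only zero in $S$ is $x=0$. If $n=L+2$, we have found all the zeros of $A$. In that case note that $B$ is real on the imaginary axis, that $B(0)>0$, and that $B(\ii\pi/4)=r(\ii\pi/4)+o(1)<0$. So $B(\ii\sigma)=0$ for some $\sigma\in(0,\pi/4)$, and $A$ vanishes at one of the points $\ii(\sigma\pm\pi/2)$. The upper point has $0<y<1$, which is not among the zeros found. The lower point is therefore the one remaining zero counted by $n$, and it lies on the imaginary axis. In both cases $A$ has no zeros in $S_b$.

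\smallskip
\emph{Continuation in $\beta$.} Consider the set of $\beta\in[\beta_0,\beta_1]$ for which $F$ has no zeros in $S$ and $A$ has none in $S_b$. It contains $\beta_0$. It is open, because $F(\infty)$ and $A(\infty)$ are nonzero.

At a limit point of this set, $A\ge0$ on $[b,\infty)$. Also $|A|<1$ on $[-b,b]$, by \eqref{apriori}. Thus $|F^\pm|^2=1+A>0$ on $\RR$, and by Hurwitz's theorem $F$ has no zeros in $S$. In particular $F>0$ on $\RR$, so $|A^\pm|^2=B>0$ on $[b,\infty)$. By Lemma~\ref{lem:gap}, $A$ has no zeros on the vertical side of $S_b$ either. Hurwitz's theorem now excludes zeros of $A$ in $S_b$. The set is therefore closed, and it is the whole interval.\qed

\end{document}
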